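# Rotation fixed points of braid varieties without the Steinberg cross-section

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mizuno proved that the rotation fixed-point stack of the braid variety of a power of a twisted Coxeter element is the product of a classifying stack and the spectrum of a fusion ring. We give an elementary proof of the full theorem. It rests on one observation: if an element moves a flag into Coxeter position, then every flag it fixes is opposite to that flag. This puts the element in an explicit triangular form, from which the answer can be read off.

## 1. The theorem

### Notation

Let $K$ be a field of characteristic $0$. Let $G$ be a split simply connected semisimple $K$-group with connected Dynkin diagram $\mathcal D$ and pinning $(B,T,(x_i)_{i\in I})$. Let $\theta$ be a pinned automorphism of order $d$, and let $Z^\theta$ be the $\theta$-fixed part of the centre. Write $B=TU$, and $B^-=TU^-$ for the opposite Borel subgroup. The symbols $\Phi,P,Q,W,\alpha_i,\omega_i,s_i,w_0$ have their usual meanings. The pinning gives lifts $\dot w$ of the elements $w\in W$, and $\theta$ fixes $\dot w$ when $w\in W^\theta$.

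Let $c=s_1\cdots s_r$ be any $\theta$-Coxeter element, so that $1,\dots,r$ represent the $\theta$-orbits in $I$. Let $\varpi_j$ be the sum of the $\omega_i$ over the orbit of $j$. Then
$$\theta\varpi_j=\varpi_j,\qquad s_i\varpi_j=\varpi_j-\delta_{ij}\alpha_j\qquad(1\le i,j\le r).\tag{1}$$

A *flag* is a point of $G/B$. We write $\operatorname{pos}(gB,g'B)=w$ if $g^{-1}g'\in BwB$, and call two flags *opposite* if their position is $w_0$. An element $\gamma$ of the coset $G\theta\subset G\rtimes\langle\theta\rangle$ acts on flags, and
$$\operatorname{pos}(\gamma F,\gamma F')=\theta(\operatorname{pos}(F,F')).$$

### The rotation

A *gallery* of type $p=i_1\cdots i_m$ is a sequence of flags $F_0,\dots,F_m$ with $\operatorname{pos}(F_{k-1},F_k)=s_{i_k}$. The braid variety $X(p)$ consists of the galleries of type $p$ from $B$ to $w_0B$. Define $i^*$ by $s_{i^*}=w_0s_iw_0$. The cyclic rotation $R_i:X(pi^*)\to X(ip)$ of [CG+, Lemma 3.10] is
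$$R_i(F_0,\dots,F_m)=(B,gF_0,\dots,gF_{m-1}),\tag{2}$$
where $g=g(F)$ is the unique element of the form $x_i(z)\dot s_i$ with $gF_{m-1}=w_0B$. By uniqueness, $g(tF)\,t=s_i(t)\,g(F)$ for $t\in T$.

Identify elements of $W$ with their reduced positive braids, and write $\Delta$ for the braid of $w_0$. Put $\beta=c\,\theta(c)\cdots\theta^{d-1}(c)$ and write $\Delta=cc'=c'c^*$. For $\ell\ge0$ define
$$\operatorname{rot}:X(\beta^\ell\Delta)\xrightarrow{\ \theta\ }X(\theta(\beta)^\ell c'c^*)\xrightarrow{R_1\cdots R_r}X(c\,\theta(\beta)^\ell c')=X(\beta^\ell\Delta).$$
It induces an autoequivalence of $[X(\beta^\ell\Delta)/T]$. The fixed-point stack classifies objects $\xi$ together with an isomorphism $\operatorname{rot}\xi\to\xi$.

### The fusion ring

Let $\mathsf A=\operatorname{Aff}_\theta(\mathcal D^\vee)^\vee$ be the dual of the diagram of the $\theta$-twisted loop algebra of type $\mathcal D^\vee$. Let $h$ be its dual Coxeter number and $W_{\mathsf A}\ltimes M$ its Weyl group. Let $T_{\mathsf A}$ be the split torus whose character lattice is the weight lattice of the finite part of $\mathsf A$. Define the finite étale scheme $T_\ell^{\rm reg}\subset T_{\mathsf A}$ by
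$$e^\mu=1\ \text{ for }\mu\in(\ell+h)M,\qquad e^\psi\ne1\ \text{ for all roots $\psi$ of the finite part.}$$
The Weyl characters of the dominant weights of level $\ell$ form a basis of the functions on $T_\ell^{\rm reg}(\mathbb C)/W_{\mathsf A}$. By definition, their $\mathbb Z$-span is the fusion ring $\mathsf R_\ell(\mathsf A)$ [Ho, §2]. These characters are defined over $\mathbb Q$, so
$$\operatorname{Spec}(\mathsf R_\ell(\mathsf A)\otimes K)=T_\ell^{\rm reg}/W_{\mathsf A}.\tag{3}$$

**Theorem** (Mizuno [Mi, Theorem 1]). *For every $\ell\ge0$ and every $\theta$-Coxeter element $c$, there is an equivalence of $K$-stacks*
$$[X(\beta^\ell\Delta)/T]^{\operatorname{rot}}\simeq \mathrm BZ^\theta\times_K\operatorname{Spec}(\mathsf R_\ell(\mathsf A)\otimes_{\mathbb Z}K).$$

### Previous work and what is new

The only previous proof I know is Mizuno's. Following Shen–Weng [SW], he reduces to the equation $\gamma^N\in B$ on the cell $BcB\theta$. His proof uses:

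- the He–Lusztig isomorphism $U\times\Sigma_c\cong U\dot cU\theta$, where $\Sigma_c$ is the twisted Steinberg cross-section [HL];
- the theorems of Steinberg and Mohrdieck that $\Sigma_c\cong G\theta/\!/G$ and that $\Sigma_c$ parametrizes the regular conjugacy classes [St1, Mo];
- the restriction theorem $G\theta/\!/G\cong (T/(1-\theta)T)/W^\theta$ [St1, Mo];
- two theorems of He–Nie on elements of minimal length [HN], to obtain $\beta^h=\Delta^2$.

The proof below uses none of these. The new part is Section 2, which solves the equation directly and uniformly in all types. Section 3 translates the theorem into that equation. It follows [SW, Mi] in outline, with proofs included, and replaces [HN] by a short calculation in the five twisted families.

The idea of Section 2 comes from Lusztig [Lu, §2]. He showed that the Coxeter Deligne–Lusztig variety lies in the open Bruhat cell, and he used the factorization of $U^-\cap BcB$ that appears in Lemma 3. Here $\gamma$ takes the place of the Frobenius map.

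Besides the Bruhat decomposition and standard root data, we use the following classical facts. In (A)–(C) the field is algebraically closed of characteristic $0$.

- **(A)** Every automorphism of $G$ preserves a Borel subgroup [St2, 7.2]. So every element of $G\theta$ fixes a flag.
- **(B)** Orbits of a unipotent group on an affine variety are closed [Bo, 4.10].
- **(C)** The fixed locus of a finite-order automorphism of a smooth variety is smooth, and its tangent vectors are the fixed tangent vectors [CGP, A.8.10].
- **(D)** The scheme of galleries of type $p$ depends, up to canonical isomorphism, only on the positive braid $p$. This is compatible with concatenation, and a gallery of reduced type is determined by its ends [De, §1.11].
- **(E)** The positive braid monoid is cancellative. An ordinary Coxeter element raised to the Coxeter number equals $\Delta^2$ in it [BS, Lemma 5.8 and §7]. The elements $c\theta$, for the various $\theta$-Coxeter elements $c$, are $W$-conjugate [Sp, §7].

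## 2. The equation $\gamma^N\in B$

Let $N$ be any positive multiple of $d$. The group $B$ acts by conjugation on the scheme
$$Y=\{\gamma\in BcB\theta:\gamma^N\in B\}.$$

Let $T_\theta=T/(1-\theta)T$, a torus with character lattice $P^\theta$. Changing $t$ within its class $[t]\in T_\theta$ conjugates $t\theta$ by an element of $T$. Call $[t]$ *regular* if $t\theta$ fixes no nonzero vector of $\mathfrak u\oplus\mathfrak u^-$. The two summands are dual, so it suffices to test this on $\mathfrak u$. Put
$$H=\{[t]\in T_\theta:(t\theta)^N\text{ is central in }G\},\qquad S=H^{\rm reg}/W^\theta .$$
With $\operatorname{Nm}=1+\theta+\dots+\theta^{d-1}$, we have $e^\mu((t\theta)^d)=e^{\operatorname{Nm}\mu}(t)$. So $H$ is the common kernel of the characters in $(N/d)\operatorname{Nm}(Q)$. This lattice has finite index in $P^\theta$, so $H$ and $S$ are finite étale.

**Proposition.** $[Y/B]\simeq\mathrm BZ^\theta\times_KS$.

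The case of $\mathrm{SL}_2$ shows the method. Every $\gamma\notin B$ is $U$-conjugate, over $\overline K$, to a matrix $\begin{pmatrix}t&0\\a&t^{-1}\end{pmatrix}$ with $a\neq0$, and $T$ scales $a$ to $1$. The equation $\gamma^N\in B$ becomes $(t^N-t^{-N})/(t-t^{-1})=0$, which defines $H^{\rm reg}$.

In Lemmas 1–5 we assume that $K$ is algebraically closed. Put $E^-=w_0B$. The elements of $G\theta$ that fix $E^-$ form $B^-\theta$. Define
$$L=B^-\theta\cap BcB\theta,\qquad \tau:B^-\theta\to T_\theta,\quad vt\theta\mapsto[t]\quad(v\in U^-,\ t\in T).$$
The map $\tau$ is invariant under conjugation by $B^-$.

### The triangular form

**Lemma 1.** *Let $F_0,\dots,F_r$ be a gallery of type $1\cdots r$. Let $E$ be a flag with $\operatorname{pos}(E,F_r)=\theta(\operatorname{pos}(E,F_0))$. Then $E$ is opposite to every $F_j$.*

*Proof.* Put $w^{(j)}=\operatorname{pos}(E,F_j)$. Then $w^{(j)}$ is $w^{(j-1)}$ or $w^{(j-1)}s_j$, and the first case requires $w^{(j-1)}\alpha_j<0$.

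Let $\operatorname{ht}$ be the linear form equal to $1$ on all simple roots. Follow the number $\operatorname{ht}(w^{(k)}\varpi_j)$ as $k$ goes from $0$ to $r$. Its first and last values agree, because $\operatorname{ht}$ and $\varpi_j$ are $\theta$-invariant. By (1) it can change only at step $j$, so it does not change there either. But $w^{(j)}=w^{(j-1)}s_j$ would change it by $-\operatorname{ht}(w^{(j-1)}\alpha_j)\ne0$.

So all $w^{(j)}$ equal one element $w=\theta(w)$, and $w\alpha_j<0$ for $j\le r$. By $\theta$-invariance, $w$ makes every simple root negative. Hence $w=w_0$. ∎

**Lemma 2.** *The set of flags fixed by $\gamma\in BcB\theta$ is finite and nonempty. Each of them has the form $uE^-$ with $u\in U$, and then $u^{-1}\gamma u\in L$.*

*Proof.* The set is nonempty by (A). If $\gamma E=E$, Lemma 1 applies to the gallery from $B$ to $\gamma B$, so $E$ is opposite to $B$. Thus the fixed locus, which is projective, lies in the affine cell $UE^-$. It is therefore finite. Finally, $u^{-1}\gamma u$ lies in $BcB\theta$ and fixes $E^-$. ∎

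Let $y_j$ parametrize the root subgroup of $-\alpha_j$.

**Lemma 3.** *The map $(a,t)\mapsto y_1(a_1)\cdots y_r(a_r)\,t\theta$ is an isomorphism $\mathbb G_m^r\times T\to L$. Every point of $L$, over any $K$-algebra, has centralizer $Z^\theta$ in $T$. Each fibre of $\tau:L\to T_\theta$ is smooth and is a single $T$-orbit.*

*Proof.* We have $U^-\cap Bs_jB=y_j(\mathbb G_m)$, so the map lands in $L$. Conversely, let $vt\theta$ be a point of $L$ over a $K$-algebra. Take the unique gallery of type $1\cdots r$ from $B$ to $vB$. Both ends are opposite to $E^-$. By Lemma 1 so are all its flags, since this open condition can be tested on geometric points. They are therefore $v_jB$ for unique $v_j\in U^-$, and $v_{j-1}^{-1}v_j\in U^-\cap Bs_jB$. This gives the inverse map.

Conjugation by $z\in T$ multiplies $(a,t)$ by
$$\phi(z)=\bigl(\alpha_1(z)^{-1},\dots,\alpha_r(z)^{-1},\ z\theta(z)^{-1}\bigr).$$
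The kernel of $\phi$ is $Z^\theta$, which is finite. The torus $\mathbb G_m^r\times(1-\theta)T$ has dimension $\dim T$, so $\phi$ maps onto it. Its cosets are the fibres of $\tau$. ∎

### The solutions

**Lemma 4.** *As schemes, $Y\cap L=L\cap\tau^{-1}(H^{\rm reg})$. Each point $\gamma=vt\theta$ of $Y\cap L$ is $U^-$-conjugate to $t\theta$ and fixes no nonzero vector of $\mathfrak g/\mathfrak b^-$.*

*Proof.* Let $\gamma=vt\theta$ be a point of $Y\cap L$ over a $K$-algebra. Then $\gamma^N\in B\cap B^-=T$, so $\gamma^N=(t\theta)^N$. This element commutes with $\gamma$, so it lies in $Z^\theta$ by Lemma 3. Thus $Y\cap L$ is a closed subscheme of $L\cap\tau^{-1}(H)$, which is a finite disjoint union of smooth fibres of $\tau$. It remains to compare $K$-points.

Let $\gamma\in (Y\cap L)(K)$. We have just seen that $\gamma$ has finite order. By Lemma 2, $E^-$ is an isolated fixed point of $\gamma$. By (C), $\gamma$ fixes no nonzero vector of the tangent space $\mathfrak g/\mathfrak b^-$. Its eigenvalues there are those of $t\theta$ on $\mathfrak u$, because $U^-$ acts trivially on the quotients of the filtration by height. So $[t]$ is regular.

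Conversely, let $\gamma=vt\theta\in L$ with $[t]\in H^{\rm reg}$. The centralizer of $t\theta$ in $U^-$ has zero Lie algebra. So the $U^-$-orbit of $t\theta$ is dense in $U^-t\theta$, and by (B) it is all of $U^-t\theta$. Hence $\gamma$ is $U^-$-conjugate to $t\theta$. Then $\gamma^N$ is central, so $\gamma\in Y$. ∎

We also need a map that will split off $\mathrm BZ^\theta$. Put $\sigma=c\theta$ and $Q_0=\sum_{j\le r}\mathbb Z\alpha_j$. By (1),
$$(1-\sigma)\varpi_j=s_1\cdots s_{j-1}\alpha_j ,$$
and these vectors form a unitriangular basis of $Q_0$. Since $(1-c)P\subset Q_0$, we get
$$(1-\sigma)P=Q_0+(1-\theta)P=Q+(1-\theta)P.$$
This says that $T^\sigma=Z^\theta$. So $z\mapsto z\sigma(z)^{-1}$ identifies $T/Z^\theta$ with $T$.

Conjugation by $z\in T$ multiplies the torus component $t$ of $u\,t\dot c\theta\,u'\in BcB\theta$ by $z\sigma(z)^{-1}$. Conjugation by $U$ leaves it unchanged. The torus component therefore gives a $B$-equivariant morphism
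$$\nu:Y\to T/Z^\theta,$$
where $B$ acts on the target by translation through $B/U=T$. This construction works over any $K$.

**Lemma 5.**

1. *$Y$ is smooth.*
2. *Every point of $Y$ has stabilizer $Z^\theta$ in $B$.*
3. *Every $\gamma\in Y(K)$ is $G$-conjugate to some $t\theta$ with $[t]\in H^{\rm reg}$. The rule $\pi(\gamma)=W^\theta[t]$ defines a bijection from the set of $B$-orbits in $Y$ to $S(K)$.*

*Proof.* (1) Consider the map $U\times B^-\theta\to G\theta$, $(u,\gamma)\mapsto u\gamma u^{-1}$. The scheme-theoretic preimage of $Y$ is $U\times(Y\cap L)$, which is smooth by Lemmas 3 and 4. It maps onto $Y$ by Lemma 2. The differential of the map at $(1,\gamma)$ is
$$\mathfrak u\oplus\mathfrak b^-\to\mathfrak g,\qquad(\xi,\eta)\mapsto(1-\operatorname{Ad}\gamma)\xi+\eta .$$
For $\gamma\in Y\cap L$ this is bijective, by Lemma 4. By $U$-equivariance the map is étale along the whole preimage of $Y$. So $Y$ has a smooth étale cover.

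(2) By Lemma 2 we may assume $\gamma\in L$. Its stabilizer $\Gamma\subset B$ permutes the finitely many flags fixed by $\gamma$. The subgroup fixing $E^-$ is $\Gamma\cap T=Z^\theta$, so $\Gamma$ is finite. Since $\Gamma$ fixes $\nu(\gamma)$, we have $Z^\theta\subset\Gamma\subset Z^\theta U$. As $U$ has no torsion, $\Gamma=Z^\theta$.

(3) The first assertion follows from Lemmas 2 and 4. For a flag $E=gE^-$ fixed by $\gamma$, put $\tau(\gamma,E)=\tau(g^{-1}\gamma g)$. This does not depend on the choice of $g$. The set of all these values depends only on the $G$-conjugacy class of $\gamma$, so we may compute it for $t\theta$.

The sum of the positive coroots is a regular one-parameter subgroup that commutes with $t\theta$. Being connected, it fixes each of the finitely many flags fixed by $t\theta$. These flags therefore have the form $wE^-$ with $w\in W$, and $t\theta$ fixes $wE^-$ exactly when $w\in W^\theta$. In that case $\dot w^{-1}t\theta\dot w=w^{-1}(t)\theta$. Hence
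$$\{\tau(\gamma,E):\gamma E=E\}=W^\theta[t].$$

So $\pi$ is well defined, and it is surjective by Lemmas 3 and 4. Suppose $\pi(\gamma)=\pi(\gamma')$, and choose fixed flags with $\tau(\gamma,E)=\tau(\gamma',E')$. By Lemma 2, $\gamma$ and $\gamma'$ are $U$-conjugate to points in the same fibre of $L\to T_\theta$. That fibre is a $T$-orbit. ∎

*Proof of the Proposition.* Now let $K$ be arbitrary of characteristic $0$. By Lemma 5, $Y_{\overline K}$ has finitely many $B$-orbits, all of the same dimension. So each is closed, and hence also open. Since $Y$ is smooth,
$$Y_{\overline K}\cong\coprod_{S(\overline K)}(B/Z^\theta)_{\overline K}$$
as schemes with $B$-action. The locally constant map $\pi$ is Galois-equivariant by its definition, so it descends to a $B$-invariant $K$-morphism $Y\to S$.

The $B$-equivariant morphism $(\nu,\pi):Y\to(T/Z^\theta)\times S$ is a $U$-torsor, because over $\overline K$ it is a disjoint union of copies of $B/Z^\theta\to T/Z^\theta$. Therefore
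$$[Y/B]\simeq[(T/Z^\theta)/T]\times S\simeq\mathrm BZ^\theta\times S.\qquad∎$$

## 3. Proof of the theorem

From now on $N=d(\ell+h)$. We identify the two sides of the Proposition with the two sides of the Theorem.

### Root data

We recall the data of $\mathsf A$ from [Ka, §§6.1, 6.5, 8.3]; see also [Ho, §§1–3]. If $d=1$, the finite part has root system $\Psi=\Phi$, we have $M=Q$, and $h$ is the Coxeter number of $W$. If $d>1$, the data are as follows.

| $\mathcal D$ | $d$ | $\mathsf A$ | finite part | $h$ | $M$ is spanned by | $\lvert\Phi^+\rvert$ |
|---|---|---|---|---|---|---|
| $A_{2r-1}$ | 2 | $B_r^{(1)}$ | $B_r$ | $2r-1$ | long roots | $r(2r-1)$ |
| $D_{r+1}$ | 2 | $C_r^{(1)}$ | $C_r$ | $r+1$ | long roots | $r(r+1)$ |
| $E_6$ | 2 | $F_4^{(1)}$ | $F_4$ | $9$ | long roots | $36$ |
| $D_4$ | 3 | $G_2^{(1)}$ | $G_2$ | $4$ | long roots | $12$ |
| $A_{2r}$ | 2 | $A_{2r}^{(2)}$ | $C_r$ | $2r+1$ | halves of long roots | $r(2r+1)$ |

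The usual folding realizes the finite part as a root system $\Psi$ with fundamental weights $\varpi_j$ and Weyl group $W^\theta$. Thus $T_{\mathsf A}=T_\theta$ and $W_{\mathsf A}=W^\theta$. Explicitly:

- In the first four rows, the short roots of $\Psi$ are the $\theta$-fixed roots of $\Phi$. The long roots are the sums of the orbits of size $d$, each occurring once.
- In the last row, $\Psi=\{\pm e_i\pm e_j,\pm2e_i\}$. The $\theta$-fixed roots of $\Phi$ are the $\pm e_i$. The orbits of size $2$ have sums $\pm e_i\pm e_j$ and $\pm e_i$, each occurring once.

**Lemma 6.** $H^{\rm reg}=T_\ell^{\rm reg}$.

*Proof.* It suffices to show that
$$\operatorname{Nm}(Q)=M\qquad\text{and}\qquad\det(1-t\theta\mid\mathfrak u)=\prod_{\psi\in\Psi^+}(1-e^\psi(t)).$$
Both are clear for $d=1$, so let $d>1$.

In the first four rows, the norms of the roots are the long roots and $d$ times the short roots. The latter are sums of two long roots. In the last row the norms span $\bigoplus\mathbb Ze_i$. This proves the first identity.

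An orbit of size $d$ with sum $\psi$ contributes $1-e^\psi$ to the determinant. A fixed root $\alpha$ contributes $1-\varepsilon e^\alpha$, where $\theta$ acts on $\mathfrak g_\alpha$ by $\varepsilon$. The fixed roots form one $W^\theta$-orbit, so $\varepsilon$ is the same for all of them. In the first four rows one of them is simple, so $\varepsilon=1$. In the last row one such root space is spanned by $[\xi,\theta\xi]$, with $\xi$ a simple root vector, so $\varepsilon=-1$. There the two orbits with sum $\alpha$ together contribute $(1-e^\alpha)(1+e^\alpha)=1-e^{2\alpha}$. ∎

**Lemma 7.** $\beta^h=\Delta^2$.

*Proof.* For $d=1$ this is (E). Let $d>1$ and $k=dh/2$. The table shows that $rk=|\Phi^+|$.

It suffices to prove $\sigma^k=-1$ on $P$. Indeed, the word $c\,\theta(c)\cdots\theta^{k-1}(c)$ then represents $-\theta^{-k}$. This element of $W$ makes all positive roots negative, so it is $w_0$. The word has $|\Phi^+|$ letters, so it equals $\Delta$ as a braid. Hence $\beta^h=\Delta\,\theta^k(\Delta)=\Delta^2$.

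By (E), we may check $\sigma^k=-1$ for one $c=s_1\cdots s_r$ in each type. In the classical types take the transpositions $s_i=(i,i+1)$. In the other two, abbreviate $\alpha_i+\alpha_j+\cdots$ to $\alpha_{ij\cdots}$.

- **$A_{m-1}$.** Here $\theta=-w_0$, and $-\sigma=cw_0$ is the cycle $(1,m,2,m-1,\dots)$ of odd length $h=k$.
- **$D_{r+1}$.** Here $\theta$ changes the sign of the last coordinate. So $\sigma$ acts on the standard basis by $\epsilon_1\mapsto\cdots\mapsto\epsilon_{r+1}\mapsto-\epsilon_1$.
- **$E_6$.** Number the long chain $1,2,3,5,6$, with $4$ attached to $3$. Then $\sigma$ sends
$$\alpha_1\mapsto\alpha_6\mapsto\alpha_2\mapsto\alpha_{1235}\mapsto\alpha_{1233456}\mapsto\alpha_{23456}\mapsto\alpha_{235}.$$
So $\sigma^6-\sigma^3+1$ kills $\alpha_1$.
- **$D_4$.** Take centre $2$ and $\theta=(1\,3\,4)$. Then $\sigma$ sends
$$\alpha_4\mapsto\alpha_2\mapsto-\alpha_{12}\mapsto-\alpha_3\mapsto-\alpha_{124}.$$
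So $\sigma^4-\sigma^2+1$ kills $\alpha_4$.

The last two polynomials are irreducible over $\mathbb Q$ and have degree equal to the rank, so they are the characteristic polynomials. They divide $x^9+1$ and $x^6+1$ respectively. ∎

### Closing up galleries

**Lemma 8.** $[X(\beta^\ell\Delta)/T]^{\operatorname{rot}}\simeq[Y/B]$.

*Proof.* Let $C(p)$ be the scheme of galleries of type $p$ whose two ends coincide. By (D), moving the last segment to the front defines a map $\operatorname{sh}_q:C(pq)\to C(qp)$ that depends only on the braids $p$ and $q$. By cancellation, $p$ is determined by $pq$ and $q$.

Close up each gallery in $X(p)$ by the unique gallery of type $\Delta$ from $w_0B$ to $B$. The scheme of pairs of opposite flags is $G/T$, so this gives
$$[X(p)/T]\simeq[C(p\Delta)/G].$$

Under these equivalences $R_i$ becomes $\operatorname{sh}_i$. To see this, close up $F=(F_0,\dots,F_m)\in X(pi^*)$ using a word for $\Delta$ that ends in $i$. The closed gallery ends with $s_iB,B$. Since $i^*\Delta=\Delta i$, its segment from $F_{m-1}$ to $s_iB$ has type $\Delta$. So its shift is $(s_iB,F_0,\dots,F_{m-1})$, closed up by a gallery of type $\Delta$. The element $g(F)$ of (2) carries this to the closed-up gallery of $R_i(F)$. The identity $g(tF)t=s_i(t)g(F)$ says that these elements form an isomorphism of functors.

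Hence $\operatorname{rot}$ becomes $\operatorname{sh}_c\circ\theta$ on $[C(\beta^\ell\Delta^2)/G]$. By Lemma 7,
$$\beta^\ell\Delta^2=c\,\theta(c)\cdots\theta^{N-1}(c).$$
So a point of $C(\beta^\ell\Delta^2)$ is a sequence of flags $(F_k)_{k\in\mathbb Z/N}$ with $\operatorname{pos}(F_k,F_{k+1})=\theta^k(c)$, and the rotation sends it to $(\theta F_{k-1})_k$.

After locally trivializing the $G$-torsor, a fixed object is such a sequence together with an element $\gamma=g\theta\in G\theta$ satisfying $F_k=\gamma F_{k-1}$. Morphisms are elements of $G$, acting by translation on the flags and by conjugation on $\gamma$. These data amount to a pair $(F_0,\gamma)$ with
$$\operatorname{pos}(F_0,\gamma F_0)=c,\qquad\gamma^NF_0=F_0 .$$
The scheme of such pairs is $G\times^BY$, so the fixed-point stack is $[Y/B]$. ∎

*Proof of the Theorem.* Lemma 8, the Proposition, Lemma 6 and (3) give
$$[X(\beta^\ell\Delta)/T]^{\operatorname{rot}}\simeq[Y/B]\simeq\mathrm BZ^\theta\times H^{\rm reg}/W^\theta=\mathrm BZ^\theta\times\operatorname{Spec}(\mathsf R_\ell(\mathsf A)\otimes K).\qquad∎$$

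By Lemma 5(3), a geometric fixed point $(F,g)$ is sent to the orbit $W^\theta[t]$ for which $g\theta$ is conjugate to $t\theta$. So the identification of the coarse moduli space is the same as in [Mi].
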